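\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\title{\bf q-ANALOGUE OF THE BEREZIN--TOEPLITZ QUANTIZATION FOR ALL COMPACT
HAMILTONIAN MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\al}{\mathfrak a}
\newcommand{\lv}{\mathfrak l}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\eop}{\hfill $\blacksquare$}

\begin{document}
\large
\maketitle

\section{Introduction}

Berezin's method \cite{B} assigns to a compact symplectic manifold $X$ with a
prequantum line bundle a sequence of finite dimensional Hilbert spaces $H_k$
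and maps $T_k:C^\infty(X)\to\End H_k$ with
$$\|T_kf\|\to\|f\|_\infty,\qquad
k[T_kf,T_kg]-iT_k\{f,g\}\to0,\qquad k\to\infty$$
(see \cite{BMS,MM}). These maps respect the action of any compact group $G$
of symmetries.

For the disc, Klimek and Lesniewski \cite{KL} introduced a second parameter
$q$, which turns the symmetry group into a quantum group. Shklyarov,
Sinel'shchikov and Vaksman \cite{SSV} obtained the associated $*$-product by a
q-analogue of Berezin's method, and proposed carrying the method over to other
spaces. The q-analogues known to us start from a homogeneous space whose
quantum function algebra is available beforehand; see, for example,
\cite{GMS,S,NT}. For general Poisson actions of Poisson--Lie groups we know
only of constructions by formal power series, such as \cite{EE,BEN}.

We construct a q-analogue, with numerical $q$, for {\sl every} prequantized
compact symplectic manifold with an action of a compact semisimple group $G$.
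No homogeneity is assumed, and the moment map may have arbitrary
singularities. The operators $T_{q,k}f$ are exactly covariant under the
quantum group $G_q$. They multiply like functions up to $O(1/k+|\log q|)$,
with no relation imposed between the two parameters, and their norms are
continuous in $q$ uniformly in $k$ (theorem \ref{two}). Along the curves
$q^k={\rm const}$ they quantize new symplectic structures on $X$ (theorem
\ref{lim}). Every compact integral symplectic manifold with a Poisson action
of $G$ and a moment map in the sense of Lu \cite{Lu} is obtained this way
(theorem \ref{all}). So all such actions are classical limits of actions of
$G_q$ on matrix algebras.

The proofs rest on one estimate (proposition \ref{unif}): in suitable bases,
the $6j$-symbols of $U_q\g$ with two fixed representations are Lipschitz
functions of $q$, uniformly in the third highest weight, up to $q=1$ and up to
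the walls of the Weyl chamber.

The classical counterpart of our construction is Alekseev's linearization
theorem \cite{A,AMW}. Its counterpart in formal series is the quantization of
the Alekseev--Meinrenken $r$-matrix \cite{AM} by Enriquez and Etingof
\cite{EE}.

\section{Reduced symbols of linear operators}

Let $G$ be a compact, connected, simply connected Lie group, $\kk$ its Lie
algebra, $\g=\kk\otimes{\mathbb C}$, and
$\p=i\kk=\{x\in\g|\;x^*=x\}$. Fix the invariant form with $(\alpha,\alpha)=2$
for short roots, and use it to regard weights as elements of a Cartan subspace
$\al\subset\p$. The simple roots are $\alpha_i$, the monoid they generate is
$Q_+$, and $\rho$ is the half sum of positive roots. For $\alpha>0$ choose
root vectors $e_\alpha$, $f_\alpha=e_\alpha^*$ with $(e_\alpha,f_\alpha)=1$,
and put
$$\theta_\alpha=f_\alpha\otimes e_\alpha-e_\alpha\otimes f_\alpha,\qquad
r=\frac12\sum_{\alpha>0}\theta_\alpha .$$

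Throughout, $q=e^{-\eta}$ with $\eta\ge0$. In all estimates $\eta$ runs over
an arbitrary fixed interval $[0,\eta_0]$.

The Hopf $*$-algebra $U_q\g$ has generators $E_i$, $F_i=E_i^*$,
$K_i^{\pm1/2}$, where $K_i$ acts on vectors of weight $\beta$ by
$q^{(\beta,\alpha_i)}$. We scale $E_i$, $F_i$ so that they become
$e_{\alpha_i}$, $f_{\alpha_i}$ at $q=1$, and use the comultiplication
$$\Delta(Y)=Y\otimes K_i^{-1/2}+K_i^{1/2}\otimes Y,\qquad Y=E_i,F_i .$$
A {\sl module} will mean a unitary representation of the compact quantum group
$G_q$, that is, a Hilbert direct sum of the simple $U_q\g$-modules $V_\lambda$
with dominant integral highest weights $\lambda$.

The contravariant form on the words in the $F_i$ of a given weight is a smooth
function of $\eta^2$, positive semidefinite and of constant rank. Therefore
$V_\lambda$ can be realized on a Hilbert space which, together with its weight
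decomposition and a unit highest vector $v_\lambda$, is independent of $\eta$,
the operators $E_i$, $F_i$ being smooth functions of $\eta^2$. Fix such
realizations. Any unitary representation
\begin{equation}\label{iso}
H=\bigoplus_\lambda V_\lambda\otimes M_\lambda
\end{equation}
of $G$ then becomes a module for all $q$. The same rule makes any locally
finite representation of $G$ into a $U_q\g$-module.

Tensor products of modules are formed with $\Delta$. For finite dimensional
representations $V,W$ of $G$, the operators $\Delta(E_i)$, $\Delta(F_i)$ on
$V\otimes W$ satisfy the familiar relation
\begin{equation}\label{first}
\Delta(Y)=(1+\eta r)\,\Delta(Y)|_{\eta=0}\,(1-\eta r)+O(\eta^2).
\end{equation}
Let $[V\otimes W]$ be the module obtained by applying the rule (\ref{iso}) to
the representation $V\otimes W$ of $G$. There is a smooth family of unitary
morphisms
\begin{equation}\label{J}
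J:[V\otimes W]\to V\otimes W,\qquad J=1+\eta r+O(\eta^2).
\end{equation}
Indeed, the morphisms form a smooth vector bundle over the half-line. For
small $\eta$, project $1+\eta r$ onto this bundle and take the unitary part;
by (\ref{first}) and $r^*=-r$, each step is a change by $O(\eta^2)$. Then
extend the resulting section of the bundle of unitary morphisms.

For a module $H$, denote by $H^+$ the space of singular vectors (those killed
by all $E_i$) and by $P$ the orthogonal projection onto $H^+$. For a finite
dimensional module $V$, consider
$$\iota:V\to(V\otimes V_\lambda)^+,\qquad \iota v=P(v\otimes v_\lambda),
\qquad A_V(\lambda)=\iota^*\iota\in\End V.$$
The map $\iota^*=1\otimes v_\lambda^*$ sends a singular vector to its leading
coefficient. It is injective, so $\iota$ is onto. Hence the rank of
$A_V(\lambda)$ is the number of simple summands of $V\otimes V_\lambda$, which
does not depend on $\eta$. Let $\Pi_V(\lambda)$ be the projection onto the
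range of $A_V(\lambda)$, and put
$$u_V=\iota\,A_V(\lambda)^{-1/2}.$$
Negative powers are understood to be zero on the kernel. Summing over the
simple summands of any module $H$, we get a weight preserving map
$$u_V:V\otimes H^+\to(V\otimes H)^+,\qquad u_Vu_V^*=1,\qquad
u_V^*u_V=\Pi_V .$$
Morphisms and their adjoints commute with $P$, so $u_V$ is natural in both $V$
and $H$.

We call $T^\flat=Tu_V:V\otimes H^+\to H^+$ the {\sl reduced symbol} of a
bounded morphism $T:V\otimes H\to H$. A morphism amounts to a weight
preserving map between the spaces of singular vectors, of the same norm. This
gives

\begin{proposition}\label{symb}
The map $T\mapsto T^\flat$ is an isometry from the space of bounded morphisms
$V\otimes H\to H$ onto the space of bounded weight preserving operators
$t:V\otimes H^+\to H^+$ with $t=t\,\Pi_V$.
\end{proposition}

Write $T(v)=T(v\otimes\cdot\,)$, and let ${\cal L}_q(H)$ be the span of all
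these operators on $H$. It is the $*$-algebra of bounded operators that are
finite under the adjoint action of $G_q$; an element $x\in U_q\g$ acts by
$T(v)\mapsto T(xv)$. If $\{v_{\nu j}\}$ is a fixed basis of $V_\nu$, every
$a\in{\cal L}_q(H)$ is uniquely a finite sum
\begin{equation}\label{exp}
a=\sum_{\nu,j}T_{\nu j}(v_{\nu j}),\qquad T_{\nu j}:V_\nu\otimes H\to H .
\end{equation}

Now let $H$ be as in (\ref{iso}). The spaces $V\otimes H^+$ and $H^+$ do not
depend on $\eta$, but $\Pi=\Pi_V(\lambda)$ does. Define unitary operators
$Z=Z_V(\lambda)$ on $V$ by Kato's equation
$$\frac{dZ}{d\eta}=\Big[\frac{d\Pi}{d\eta},\Pi\Big]Z,\qquad Z|_{\eta=0}=1 .$$
They preserve weights and satisfy $Z\,\Pi|_{\eta=0}\,Z^*=\Pi$. For a morphism
$T$ of representations of $G$, let $T_q$ be the morphism of modules with
reduced symbol $T^\flat Z^*$. We obtain a linear bijection
\begin{equation}\label{Q}
Q_q:{\cal L}_1(H)\to{\cal L}_q(H),\qquad Q_q(T(v))=T_q(v).
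\end{equation}

\medskip

{\sc Remark.} Describing intertwiners by their leading coefficients is the
starting point of the exchange construction of Etingof and Varchenko
\cite{EV}. We use a unitary version of it, which also makes sense on the
walls of the Weyl chamber.

\section{q-Toeplitz operators}

Let $(X,\omega)$ be a compact symplectic manifold with $[\omega/2\pi]$
integral, and let $G$ act on $X$ with an equivariant moment map $\mu:X\to\p$.
Our normalization is
\begin{equation}\label{mom}
xf=i\{\mu_x,f\},\qquad \mu_x=(\mu,x),\qquad x\in\g,\ f\in C^\infty(X).
\end{equation}
The action lifts to a prequantum line bundle $L$. In the K\"ahler case put
$H_k=H^0(X,L^k)$. In general, choose an invariant compatible almost complex
structure and let $H_k$ be the kernel of the spin$^c$ Dirac operator twisted
by $L^k$. We use the following properties of the Toeplitz maps
$T_k:C^\infty(X)\to\End H_k$.

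\smallskip

(T1) They are unital, contractive, $*$-preserving and $G$-equivariant, and
$\|T_kf\|\to\|f\|_\infty$.

(T2) $T_kf\,T_kg=T_k(fg)+O(1/k)$ and $k[T_kf,T_kg]=iT_k\{f,g\}+O(1/k)$.

(T3) An element $x\in\g$ acts on $H_k$ as $kT_k\mu_x+o(k)$.

\smallskip

\noindent For (T1) and (T2) see \cite{BMS,MM}. Property (T3) is Kostant's
formula for the action on sections, combined with the fact that covariant
derivatives are $O(\sqrt k)$ on $H_k$.

Let ${\cal A}(X)$ be the algebra of $G$-finite smooth functions. It is dense
in $C(X)$, and is a $U_q\g$-module by the rule (\ref{iso}). Define the
{\sl q-Toeplitz operators} by
$$T_{q,k}f=Q_q(T_kf)\in\End H_k,\qquad f\in{\cal A}(X).$$
By construction $T_{1,k}=T_k$, $T_{q,k}1=1$, and $T_{q,k}$ is a morphism of
$U_q\g$-modules for the adjoint action on $\End H_k$.

\begin{theorem}\label{two}
{\rm i)} For $f,g\in{\cal A}(X)$ there is a constant $C$ such that for all $k$
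and all $\eta\le\eta_0$
$$\|T_{q,k}f\;T_{q,k}g-T_{q,k}(fg)\|\le C\Big(\frac1k+\eta\Big),\qquad
\|(T_{q,k}f)^*-T_{q,k}\bar f\|\le C\eta .$$

{\rm ii)} The norm of any noncommutative polynomial in finitely many operators
$T_{q,k}f_j$ and their adjoints is a continuous function of $q\in(0,1]$,
uniformly in $k$. In particular, $\|T_{q,k}f\|\to\|f\|_\infty$ when $q\to1$
and $k\to\infty$ independently.

{\rm iii)} Every infinite set of positive integers has an infinite subset $I$
with the following property. The algebras generated by the $T_{q,k}f$,
$k\in I$, extend to a continuous field of $C^*$-algebras over
$(0,1]\times(I\cup\{\infty\})$, generated by the continuous sections
$T_{q,k}f$. The fibre $C(X)_q$ at $(q,\infty)$ carries an action of $G_q$, the
map $T_{q,\infty}:{\cal A}(X)\to C(X)_q$ is equivariant and injective, and
$C(X)_1=C(X)$.
\end{theorem}

The first order term depends on the direction from which the point
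$(1,\infty)$ is approached. Put $\varphi(s)=\coth s-1/s$, take dual bases
$\{x_a\}$, $\{x^a\}$ of $\g$, and consider the equivariant analytic function
$$\varrho(\xi)=\frac12\sum_ax_a\otimes\varphi(\ad\xi)x^a,\qquad \xi\in\p .$$
This is the $r$-matrix of \cite{AM}. For $\xi\in\al$ it equals
$\frac12\sum_{\alpha>0}\varphi((\xi,\alpha))\theta_\alpha$. For $h>0$ define
\begin{equation}\label{br}
\begin{gathered}
R_h(\xi)=2ih\,(r+\varrho(h\xi))\in\Lambda^2\kk,\\
\{f,g\}_h=\{f,g\}+m\big(R_h(\mu)(f\otimes g)\big),
\end{gathered}
\end{equation}
where $m$ denotes multiplication.

\begin{theorem}\label{lim}
Let $q=e^{-h/k}$ with $h>0$ fixed. For all $f,g\in{\cal A}(X)$,
$$\big\|\,k\,[T_{q,k}f,T_{q,k}g]-i\,T_{q,k}\{f,g\}_h\big\|\to0,\qquad
k\to\infty .$$
\end{theorem}

Let $G^*=AN_-$ be the Iwasawa subgroup of the complexification of $G$ with Lie
algebra $\al+\mathfrak n_-$. The pairing
$\langle b,x\rangle=-h^{-1}{\rm Im}\,(b,x)$ of this Lie algebra with $\kk$
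defines the standard Poisson--Lie structure on $G$, scaled by $h$. A moment
map in the sense of Lu is a Poisson map $\Lambda:X\to G^*$ with
\begin{equation}\label{Lu}
\langle\{\Lambda,f\}\Lambda^{-1},x\rangle=xf,\qquad x\in\kk,\
f\in C^\infty(X,{\mathbb R}).
\end{equation}
An action that has such a map is a Poisson action \cite{Lu}.

\begin{theorem}\label{all}
The bracket $\{\,,\}_h$ comes from a symplectic form cohomologous to $\omega$,
for which the action of $G$ has a moment map in the sense of Lu. Conversely,
let $(X,\Omega)$ be any compact symplectic manifold with $[\Omega/2\pi]$
integral, with an action of $G$ that has such a moment map. Then its Poisson
bracket is of the form (\ref{br}). Thus theorems \ref{two} and \ref{lim}
provide a $G_q$-equivariant quantization of $(X,\Omega)$ by matrix algebras,
with $q=e^{-h/k}$.
\end{theorem}

The three theorems are proved in sections 5, 6 and 7 respectively.

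\section{A uniform estimate for $6j$-symbols}

Let $V,W$ be finite dimensional representations of $G$. We have two
coisometries from $V\otimes W\otimes H^+$ onto $(V\otimes W\otimes H)^+$,
namely $u_{V\otimes W}$ and $u'=u_V(1\otimes u_W)$; in the latter, $u_V$ is
taken for the module $W\otimes H$. Put
$$\Psi=u_{V\otimes W}^*\,u',\qquad\mbox{so that}\qquad
u'=u_{V\otimes W}\Psi,\quad u_{V\otimes W}=u'\Psi^* .$$
On $V\otimes W\otimes v_\lambda\otimes M_\lambda$ this operator acts through a
partial isometry $\Psi(\lambda)\in\End(V\otimes W)$, a matrix of $6j$-symbols.

\begin{proposition}\label{unif}
The matrices $\Pi_V(\lambda)$, $Z_V(\lambda)$, $\Psi(\lambda)$ are Lipschitz
functions of $\eta\in[0,\eta_0]$, with a constant independent of $\lambda$.
\end{proposition}

We need two lemmas. In the first, $V$ may also be a tensor product.

\begin{lemma}\label{gap}
As $\lambda$ varies, there are only finitely many distinct functions
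$\eta\mapsto\Pi_V(\lambda)$. There is $c>0$ such that the spectrum of
$A_V(\lambda)$ lies in $\{0\}\cup[c,1]$ for all $\lambda$ and all
$\eta\le\eta_0$.
\end{lemma}

{\bf Proof.} If $s\in(V\otimes V_\lambda)^+$ has leading coefficient $v$, then
$s=\iota A_V(\lambda)^{-1}v$ and $\|s\|^2=(A_V(\lambda)^{-1}v,v)$. Let
$\lambda'$ be dominant. Project the singular vector $s\otimes v_{\lambda'}$
onto $V\otimes V_{\lambda+\lambda'}\subset V\otimes V_\lambda\otimes
V_{\lambda'}$. The result is a singular vector with the same leading
coefficient and with norm at most $\|s\|$. So the range of
$A_V(\lambda+\lambda')$ contains that of $A_V(\lambda)$. If the ranks are
equal, the ranges coincide and $A_V(\lambda+\lambda')\ge A_V(\lambda)$.

Order the dominant weights coordinatewise. By Dickson's lemma, the set of
weights with a given value of the rank has finitely many minimal elements.
The rank takes finitely many values. So it suffices to consider finitely many
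$\lambda$, and for each of them $A_V(\lambda)$ is continuous in $\eta$ and of
constant rank. \eop

\medskip

The second lemma is a form of the extremal projector of Asherova, Smirnov and
Tolstoy \cite{AST}. We derive it from a recursion of the type used in
\cite{ABRR}. Let $U^\pm_\gamma$ be spanned by the words of weight $\pm\gamma$
in the $E_i$, respectively the $F_i$. For tensors in
$U^-_\gamma\otimes U^+_\gamma$ put
$$m(f\otimes e)=fe,\qquad (f\otimes e)\star(f'\otimes e')=ff'\otimes e'e .$$
Call a tensor {\sl smooth} if it is a linear combination of pairs of words
with coefficients smooth in $\eta\ge0$.

We use the quantum Casimir operator \cite[section 6.1]{L} in the following
form. Put $c(\kappa)=(\kappa,\kappa+2\rho)$. There are smooth tensors
$\varpi_\delta\in U^-_\delta\otimes U^+_\delta$, $0\ne\delta\in Q_+$, such
that on the vectors of weight $\kappa$ in $V_\nu$
\begin{equation}\label{cas}
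1+\eta\sum_\delta q^{(\kappa,\delta)}m(\varpi_\delta)=q^{c(\nu)-c(\kappa)} .
\end{equation}
They are obtained from the components of the quasi-$R$-matrix by applying the
antipode to the first factor. At $\eta=0$ one has
$\varpi_\alpha=-2f_\alpha\otimes e_\alpha$ for positive roots $\alpha$, and
$\varpi_\delta=0$ for all other $\delta$. If $\delta$ involves only the simple
roots of a Levi subalgebra, $\varpi_\delta$ is the corresponding tensor for
that subalgebra.

For a dominant weight $\kappa$ and $0\ne\gamma\in Q_+$, put
$$d_\gamma=c(\kappa+\gamma)-c(\kappa)=2(\kappa+\rho,\gamma)+(\gamma,\gamma)
\ge1,$$
$$x_\gamma=\frac{\eta}{1-q^{d_\gamma}},\qquad
y_\gamma=q^{d_\gamma}x_\gamma=x_\gamma-\eta ,$$
with $x_\gamma=y_\gamma=1/d_\gamma$ at $\eta=0$. The derivative of
$s/(1-e^{-s})$ lies between $0$ and $1$. Hence {\sl $x_\gamma$ and $y_\gamma$
are bounded and Lipschitz in $\eta$, uniformly in $\kappa$.}

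\begin{lemma}\label{extr}
On vectors of dominant weight $\kappa$ in any finite dimensional module,
$P=\sum_{\gamma\in Q_+}q^{(\kappa,\gamma)}m(p_\gamma(\kappa))$, where
$p_0=1\otimes1$ and
\begin{equation}\label{chain}
p_\gamma(\kappa)=\sum_{0<\gamma_1<\dots<\gamma_l=\gamma}
y_{\gamma_1}\cdots y_{\gamma_{l-1}}\,x_\gamma\;q^{n}\,
\varpi_{\gamma_1}\star\varpi_{\gamma_2-\gamma_1}\star\dots\star
\varpi_{\gamma_l-\gamma_{l-1}},
\end{equation}
with $n=\sum_{j<l}(\gamma_j,\gamma_{j+1}-\gamma_j)$.
\end{lemma}

{\bf Proof.} By continuity we may assume $\eta>0$. Put $\omega_0=1\otimes1$,
$\omega_\delta=\eta\varpi_\delta$, $d_0=0$. Formula (\ref{chain}) solves the
recursion
$$p_\gamma=\sum_{\gamma'+\delta=\gamma}
q^{d_{\gamma'}+(\gamma',\delta)}\,p_{\gamma'}\star\omega_\delta .$$
Let $P'$ be the sum in the statement, and let $z\in V_\nu$ have weight
$\kappa$. Inserting (\ref{cas}), at the weight $\kappa+\gamma'$, between the
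two factors of $p_{\gamma'}$ gives
$$\sum_\delta q^{(\kappa+\gamma',\delta)}m(p_{\gamma'}\star\omega_\delta)z=
q^{c(\nu)-c(\kappa)-d_{\gamma'}}\,m(p_{\gamma'})z .$$
Multiply by $q^{(\kappa,\gamma')+d_{\gamma'}}$ and sum over $\gamma'$. By the
recursion, $P'z=q^{c(\nu)-c(\kappa)}P'z$. If $\nu\ne\kappa$, then
$c(\nu)>c(\kappa)$, so $P'z=0$. If $\nu=\kappa$, then $z$ is singular and
$P'z=z$. \eop

\medskip

{\bf Proof of proposition \ref{unif}.} The claim for $\Pi_V$ and $Z_V$ follows
from lemma \ref{gap}. To treat $\Psi$, note that for a singular vector $s$ of
weight $\nu$, and for $e\in U^+_\gamma$, $f\in U^-_\gamma$,
$$\Delta(e)(v\otimes s)=q^{-(\nu,\gamma)/2}ev\otimes s,\qquad
(1\otimes v_\lambda^*)\Delta(f)=q^{-(\lambda,\gamma)/2}f\,
(1\otimes v_\lambda^*).$$
Lemma \ref{extr} therefore gives, for $v\in V$ of weight $\beta$,
\begin{equation}\label{A}
A_V(\lambda)v=\sum_\gamma q^{(\beta,\gamma)}\,m(p_\gamma(\lambda+\beta))\,v
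\end{equation}
if $\lambda+\beta$ is dominant; otherwise $A_V(\lambda)v=0$. In the same way,
let $s\in(W\otimes V_\lambda)^+$ have leading coefficient $w$ of weight
$\beta'$. Then the leading coefficient of $P(v\otimes s)$ is
\begin{equation}\label{B}
B(\lambda)(v\otimes w)=\sum_\gamma q^{(\beta+\beta'/2,\gamma)}\,
m'(p_\gamma(\lambda+\beta+\beta'))\,(v\otimes w),
\end{equation}
where $m'(f\otimes e)=\Delta(f)(e\otimes1)$. We take (\ref{B}) as the
definition of $B(\lambda)$ on all of $V\otimes W$, with the value zero if
$\lambda+\beta+\beta'$ is not dominant. Put also
$\widetilde A_V(\lambda)(v\otimes w)=A_V(\lambda+\beta')v\otimes w$, with the
value zero if $\lambda+\beta'$ is not dominant. The leading coefficient of
$u_Ww$ is $A_W^{1/2}w$, so
\begin{equation}\label{Psi}
\Psi=A_{V\otimes W}^{-1/2}\;B\;\widetilde A_V^{-1/2}\;(1\otimes A_W^{1/2}).
\end{equation}

The sums (\ref{A}), (\ref{B}) run over a finite set of $\gamma$ determined by
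$V$ and $W$. Their terms depend on $\lambda$ only through $x_\gamma$ and
$y_\gamma$, since the powers $q^{(\lambda,\gamma)}$ have cancelled. So the
four matrices $A_{V\otimes W}$, $B$, $\widetilde A_V$, $A_W$ are bounded and
Lipschitz in $\eta$, uniformly in $\lambda$. By lemma \ref{gap}, the powers
$s^{\pm1/2}$ in (\ref{Psi}) can be replaced by fixed smooth functions
vanishing near zero. Thus $\Psi$ is a fixed smooth function of these four
matrices. \eop

\section{Product, involution and norm}

Let $H=\bigoplus_kH_k$ be a direct sum of unitary representations of $G$; in
the next two propositions they are arbitrary. Consider families
$a(\eta)\in{\cal L}_q(H)$, $0\le\eta\le\eta_0$, of operators preserving each
$H_k$, and write $a_k(\eta)$ for the restriction to $H_k$. Call such a family
{\sl regular} if its expansion (\ref{exp}) involves a fixed finite set of
$\nu$, and the reduced symbols $T_{\nu j}^\flat$ are Lipschitz in $\eta$ in
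operator norm.

By proposition \ref{symb}, a regular family that vanishes at $\eta_*$ has norm
$O(|\eta-\eta_*|)$. At $\eta=0$ the $T_{\nu j}$ are recovered from $a$ by
averaging over $G$ against matrix coefficients. Hence
\begin{equation}\label{est}
\|a_k(\eta)\|\le C(\|a_k(0)\|+\eta)
\end{equation}
with $C$ independent of $k$. For the same reason, $Q_q$ is bounded on each
isotypic component by a constant independent of $q$ and $H$.

\begin{proposition}\label{alg}
The regular families form a $*$-algebra.
\end{proposition}

{\bf Proof.} Let $T:V\otimes H\to H$ and $S:W\otimes H\to H$ be families of
morphisms with Lipschitz reduced symbols. By naturality,
\begin{equation}\label{nat}
(1\otimes S)u'=u_V(1\otimes S^\flat).
\end{equation}
Put $Y'=T(1\otimes S)(J\otimes1):[V\otimes W]\otimes H\to H$. Then
\begin{equation}\label{prod}
T(v)S(w)=Y'(J^{-1}(v\otimes w)),\qquad
Y'^{\,\flat}=T^\flat(1\otimes S^\flat)\,\Psi^*J .
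\end{equation}
The decomposition of $[V\otimes W]$ into simple modules does not depend on
$\eta$. So the product is regular by proposition \ref{unif}.

Now let $V$ be simple and $\bar V$ the conjugate representation. Composing the
invariant pairing with $J^{-1}$ gives a smooth family of nondegenerate
morphisms $\epsilon:\bar V\otimes V\to{\mathbb C}$. Put
$$T^\dagger=(\epsilon\otimes1)(1\otimes T^*):\bar V\otimes H\to H .$$
Then $T(v)^*=T^\dagger(\bar v)$, where the vector $\bar v$ defined by
$\epsilon(\bar v\otimes\cdot\,)=v^*$ is smooth in $\eta$. Taking adjoints in
(\ref{nat}) gives
$(1\otimes T^*)u_{\bar V}=u'(1\otimes T^{\flat*})\Pi_{\bar V}$. By naturality,
$(\epsilon\otimes1)u_{\bar V\otimes V}=\epsilon\otimes1$. Hence
$$(T^\dagger)^\flat=(\epsilon\otimes1)\,\Psi\,(1\otimes T^{\flat*})\,
\Pi_{\bar V},$$
which is Lipschitz by proposition \ref{unif}. \eop

\medskip

To control norms we use the coamenability of $G_q$: the Haar state of the
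$C^*$-algebra $C(G_q)$ is faithful, and its counit is bounded
\cite[section 2.7]{NTb}. The argument adapts the known fact that full and
reduced actions of a coamenable quantum group coincide; see \cite{Li,DC}.

\begin{proposition}\label{equi}
For a regular family $a$, the functions $\eta\mapsto\|a_k(\eta)\|$ are
equicontinuous.
\end{proposition}

{\bf Proof.} Let ${\rm Ad}:{\cal L}_q(H)\to{\cal L}_q(H)\otimes{\mathbb
C}[G_q]$ be the adjoint coaction. Composing it with the Haar state gives a
contraction ${\cal E}$, which picks out the term $\nu=0$ in (\ref{exp}).

Let ${\cal B}\subset{\cal L}_q(H)$ be an invariant unital $*$-subalgebra, and
$N$ a $C^*$-seminorm on ${\cal B}$ with $N\circ{\cal E}\le N$. We claim that
\begin{equation}\label{norm}
N(b)^2=\|{\rm Ad}(b)\|_N^2=\lim_{n\to\infty}N\big({\cal E}((b^*b)^n)\big)^{1/n}.
\end{equation}
Here $\|\cdot\|_N$ is the norm in the minimal tensor product of the
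$N$-completion of ${\cal B}$ with $C(G_q)$. Slicing with the Haar state is a
faithful conditional expectation on this product, which gives the second
equality. Slicing with the counit gives $N(b)\le\|{\rm Ad}(b)\|_N$. Finally,
the limit is at most $N(b)^2$, because $N\circ{\cal E}\le N$. So
(\ref{norm}) holds, and $N$ is determined by its values on invariant elements.

If the proposition fails, there are $\eta_j\to\eta_*$ and $k_j$ for which
$\|a_{k_j}(\eta_j)\|-\|a_{k_j}(\eta_*)\|$ stays away from zero. Along a free
ultrafilter define, for all regular families $b$,
$$N(b)=\lim\|b_{k_j}(\eta_*)\|,\qquad N'(b)=\lim\|b_{k_j}(\eta_j)\| .$$
Both vanish when $b(\eta_*)=0$. By proposition \ref{alg} they are
$C^*$-seminorms on the algebra ${\cal B}$ of values of regular families at
$\eta_*$, and ${\cal E}$ is contractive for both. An invariant element of
${\cal B}$ is the value of a constant regular family, so $N=N'$ on invariant
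elements. By (\ref{norm}), $N=N'$, a contradiction. \eop

\medskip

{\bf Proof of theorem \ref{two}.} The family $\bigoplus_kT_{q,k}f$ is regular,
by (T1) and the Lipschitz property of $Z_V$. By proposition \ref{alg}, so is
every polynomial in such families and their adjoints. Now i) follows from
(\ref{est}), (T1) and (T2), and ii) from proposition \ref{equi} and (T1).

Each isotypic component of ${\cal A}(X)$ is separable in the supremum norm,
and the maps $T_{q,k}$ are uniformly bounded on it. So ii), the
Arzel\`a--Ascoli theorem and a diagonal argument yield a subset $I$ along
which the norms of all polynomials converge locally uniformly on $(0,1]$. The
limit at a fixed $q$ is a $C^*$-seminorm $N$ with $N\circ{\cal E}\le N$. Let
$C(X)_q$ be the corresponding completion. The norms of polynomials are then
continuous on $(0,1]\times(I\cup\{\infty\})$, which gives the continuous
field. By (\ref{norm}) the coaction extends to $C(X)_q$, and $C(X)_1=C(X)$ by
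(T1), (T2).

The kernel of $T_{q,\infty}$ is a submodule. Suppose that it contains the
image of a morphism $v\mapsto f_v$ from $V_\nu$, and put $T(v)=T_kf_v$. Then
$\|T\|=\|T_q\|\to0$ along $I$, so $f_v=0$ by (T1). \eop

\section{The first order term}

In this section a subscript $\eta$ or $0$ shows the value of the parameter.

\begin{lemma}\label{fixed}
For fixed $\lambda$, $\Pi_\eta=\Pi_0+O(\eta^2)$ and
$\Psi_\eta=(1+\eta r)\Psi_0+O(\eta^2)$.
\end{lemma}

{\bf Proof.} We compute modulo $\eta^2$. By (\ref{first}), on
$V\otimes V_\lambda$ one has $P_\eta=(1+\eta r)P_0(1-\eta r)$. Since $P_0$
kills the image of each $f_\alpha$,
$$P_0\,r(v\otimes v_\lambda)=-\frac12\sum_{\alpha>0}P_0(e_\alpha v\otimes
f_\alpha v_\lambda)=\iota_0Dv,\qquad D=\frac12\sum_{\alpha>0}f_\alpha
e_\alpha .$$
Thus $\iota_\eta=(1+\eta r)\iota_0(1-\eta D)$. The operator $D$ is
self-adjoint. It commutes with $\iota_0^*\iota_0$, being a combination of the
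Casimir operator of $V$ and a function of the weight. So the factor $1-\eta D$
does not affect the polar part, and $u_\eta=(1+\eta r)u_0$, $\Pi_\eta=\Pi_0$.

Put $r^{(3)}=r_{12}+r_{13}+r_{23}$ on $V\otimes W\otimes V_\lambda$. By
naturality and (\ref{J}), the formula just proved gives
$$u'_\eta=(1+\eta r^{(3)})u'_0,\qquad
(u_{V\otimes W})_\eta=(1+\eta r^{(3)})(u_{V\otimes W})_0(1-\eta r).$$
As $r^*=-r$, the formula for $\Psi$ follows. \eop

\medskip

The same proof applies to a Levi subalgebra of $\g$, with $r$ replaced by the
sum over its own positive roots. Lemmas \ref{gap} and \ref{fixed} also show
that $Z_V(\lambda)=1+O(\eta^2)$ uniformly in $\lambda$.

\begin{proposition}\label{asym}
As $\eta\to0$, uniformly for $\eta\lambda$ in a bounded set,
$$\Psi_\eta(\lambda)=\big(1+\eta r+\eta\varrho(\eta\lambda)\big)
\Psi_0(\lambda)+o(\eta).$$
\end{proposition}

{\bf Proof.} By passing to subsequences, it suffices to treat a sequence of
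pairs $(\eta,\lambda)$ of the following kind: $\eta\to0$,
$\eta\lambda\to\xi$, and $(\lambda,\alpha_i)$ is constant for $i$ in a set $S$
and tends to infinity for $i\notin S$. Let $\lv$ be the Levi subalgebra with
simple roots $\alpha_i$, $i\in S$, and $Q_S$ its root lattice. Note that $\xi$
is orthogonal to $Q_S$.

Consider the quadruple ${\bf M}=(A_{V\otimes W},B,\widetilde A_V,1\otimes
A_W)$. Far along the sequence, the dominance conditions in (\ref{A}) and
(\ref{B}) reduce to dominance for $\lv$. The terms with $\gamma\in Q_S$ then
do not depend on the member $\lambda$ of the sequence. They add up to the
corresponding quadruple ${\bf M}^S_\eta$ for $\lv$.

Let $\gamma\notin Q_S$. Then $d_\gamma\to\infty$ and
$\eta d_\gamma\to2(\xi,\gamma)$. So $x_\gamma$ and $y_\gamma$ tend to zero,
both at the parameter $\eta$ and at the parameter $0$, and
$$\frac{x_\gamma(\eta)-x_\gamma(0)}{\eta}=
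\frac1{1-e^{-\eta d_\gamma}}-\frac1{\eta d_\gamma}\;\longrightarrow\;
\chi_\gamma:=\frac{1+\varphi((\xi,\gamma))}2 .$$
In particular ${\bf M}_0(\lambda)\to{\bf M}_0^S$.

We now compare the values at $\eta$ and at $0$ of a term of (\ref{chain}) with
$\gamma\notin Q_S$. All its factors are uniformly Lipschitz. If two or more of
the $\gamma_j$ lie outside $Q_S$, then two factors tend to zero, and the
difference is $o(\eta)$. If only $\gamma_l=\gamma$ does, then up to $o(\eta)$
only the increment of $x_\gamma$ contributes. Moreover, $\varpi_\delta$
vanishes at $\eta=0$ unless $\delta$ is a root, and $\chi_\gamma$ depends only
on the class of $\gamma$ modulo $Q_S$. So the total increment of these terms
is
$$-\eta\,p^S\star{\cal N}+o(\eta),\qquad
{\cal N}=2\sum_{\alpha>0,\ \alpha\notin Q_S}\chi_\alpha\,f_\alpha\otimes
e_\alpha ,$$
where $p^S$ is the value of $\sum_{\gamma\in Q_S}p_\gamma$ at $\eta=0$. The
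tensor ${\cal N}$ is $\lv$-invariant, again because $\chi$ is constant on
classes modulo $Q_S$.

Let $N_1$, $N_2$ denote $m({\cal N})$ acting on the first and on the second
factor of $V\otimes W$, and let ${\cal N}'$ be the flip of ${\cal N}$. On
$V\otimes W$ at $\eta=0$,
$$m'({\cal N})=N_1+{\cal N}',\qquad
\Delta(m({\cal N}))=N_{12}:=N_1+N_2+{\cal N}+{\cal N}' .$$
These operators commute with the diagonal action of $\lv$, while $N_1$ and
$N_2$ commute with the action of $\lv$ on each factor. Therefore
$${\bf M}_\eta(\lambda)-{\bf M}_0(\lambda)=
{\bf M}^S_\eta-{\bf M}^S_0+\eta\,{\bf M}'+o(\eta),$$
where ${\bf M}'$ is obtained by multiplying the four components of
${\bf M}_0^S$ on the left by $-N_{12}$, $-(N_1+{\cal N}')$, $-N_1$, $-N_2$
respectively.

By (\ref{Psi}), $\Psi$ is a smooth function of ${\bf M}$. Apply its
differential at ${\bf M}_0^S$ to this increment. By lemma \ref{fixed} for
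$\lv$, the part ${\bf M}^S_\eta-{\bf M}^S_0$ contributes
$\frac\eta2\sum_{\alpha>0,\,\alpha\in Q_S}\theta_\alpha\Psi_0^S+O(\eta^2)$. By
the commutation properties above, ${\bf M}'$ contributes
$$\Big(\frac12N_{12}-N_1-{\cal N}'+\frac12N_1-\frac12N_2\Big)\Psi_0^S=
\frac12({\cal N}-{\cal N}')\Psi_0^S=
\sum_{\alpha>0,\ \alpha\notin Q_S}\chi_\alpha\theta_\alpha\,\Psi_0^S .$$
Since $\varphi((\xi,\alpha))=0$ for $\alpha\in Q_S$, the total is
$\eta(r+\varrho(\xi))\Psi_0^S+o(\eta)$. It remains to note that
$\Psi_0(\lambda)\to\Psi_0^S$ and $\varrho(\eta\lambda)\to\varrho(\xi)$. \eop

\medskip

{\bf Proof of theorem \ref{lim}.} Here $\eta=h/k$. By (T3), $\eta\lambda$ is
bounded for the highest weights $\lambda$ of $H_k$. Take morphisms
$v\mapsto f_v$ and $w\mapsto g_w$ from $V$ and $W$ to ${\cal A}(X)$. Put
$$T(v)=T_kf_v,\qquad S(w)=T_kg_w,\qquad Y=T(1\otimes S).$$
For a smooth equivariant function $F:\p\to\End(V\otimes W)$, define a morphism
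of representations of $G$ by
$$Y_F(z)=T_k\big(m(F(h\mu)z)\big),\qquad z\in V\otimes W,$$
where $m(v\otimes w)=f_vg_w$. We first show that
\begin{equation}\label{YF}
Y_F^\flat=Y^\flat F(\eta\lambda)+o(1).
\end{equation}
All reduced symbols in (\ref{YF}) are classical, and $F(\eta\lambda)$ acts on
the summand of highest weight $\lambda$.

By uniform approximation on a ball we may assume that $F$ is a polynomial.
Replace each linear function $(\xi,x)$ in $F$ by the operator $\eta x$ and
symmetrize. This gives a $G$-invariant operator $\widehat F$ on
$V\otimes W\otimes H_k$, and $Y\widehat F=Y_F+o(1)$ by (T2), (T3). The
operators $\eta x$ are uniformly bounded. Since
$\|f_\alpha v_\lambda\|^2=(\lambda,\alpha)$, one has
$\eta xv_\lambda=(\eta\lambda,x)v_\lambda+O(\sqrt\eta)$. As $\widehat F$
commutes with $P$, it follows that
$\widehat F\iota=\iota F(\eta\lambda)+o(1)$. The same holds for $F^*$. Hence
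$F(\eta\lambda)$ commutes with $\iota^*\iota$ up to $o(1)$, and then, by lemma
\ref{gap}, with $(\iota^*\iota)^{-1/2}$. So
$\widehat Fu_{V\otimes W}=u_{V\otimes W}F(\eta\lambda)+o(1)$, which proves
(\ref{YF}).

Now apply (\ref{prod}) to $T_q$ and $S_q$. Use $Z=1+O(\eta^2)$, (\ref{J}),
proposition \ref{asym}, and $r^*=-r$, $\varrho^*=-\varrho$. We get
\begin{align*}
Y'^{\,\flat}&=T^\flat(1\otimes S^\flat)\Psi_0^*
\big(1-\eta r-\eta\varrho(\eta\lambda)\big)(1+\eta r)+o(\eta)\\
&=Y^\flat\big(1-\eta\varrho(\eta\lambda)\big)+o(\eta)
=(Y-\eta Y_\varrho)^\flat+o(\eta).
\end{align*}
Thus $Y'=(Y-\eta Y_\varrho)_q+o(\eta)$. Evaluate this at
$J^{-1}(v\otimes w)=(1-\eta r)(v\otimes w)+O(\eta^2)$. With $f=f_v$, $g=g_w$,
and using (T2) in the term with $r$, we obtain
$$T_{q,k}f\;T_{q,k}g=Q_q(T_kf\;T_kg)-\eta\,T_{q,k}\,
m\big((r+\varrho(h\mu))(f\otimes g)\big)+o(\eta).$$
Interchange $f$ and $g$, subtract, and multiply by $k$. The tensor $r+\varrho$
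is skew-symmetric, and $Q_q$ is uniformly bounded on each isotypic component.
So (T2) gives
$$k[T_{q,k}f,T_{q,k}g]=T_{q,k}\Big(i\{f,g\}-2h\,
m\big((r+\varrho(h\mu))(f\otimes g)\big)\Big)+o(1).$$
The function in the brackets is $i\{f,g\}_h$. \eop

\section{Poisson actions}

Define a diffeomorphism $\Lambda_h:\p\to G^*$ by
$\Lambda_h(\xi)\Lambda_h(\xi)^*=\exp(2h\xi)$. We use Alekseev's linearization
theorem \cite{A} in the form given in \cite[section 3.1]{AMW}:

\smallskip

{\sl There is an exact 2-form $\sigma$ on $\p$, with zero pull-back to $\al$,
such that
$$(X,\omega,\mu)\mapsto(X,\ \omega+\mu^*\sigma,\ \Lambda_h\circ\mu)$$
is a bijection from Hamiltonian $G$-manifolds onto symplectic $G$-manifolds
with a moment map in the sense of Lu.}

\smallskip

\noindent The vanishing on $\al$ is read off from the formula for $\sigma$ in
\cite{AMW}. There $\sigma$ is built, by the linear homotopy operator, from the
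scalar product of the Maurer--Cartan form of $G^*$ with its adjoint, and this
2-form is zero on $A$.

\medskip

{\bf Proof of theorem \ref{all}.} By the theorem just quoted, it is enough to
show that the Poisson bracket $\{\,,\}'$ of $\omega+\mu^*\sigma$ is given by
(\ref{br}), for every Hamiltonian $G$-manifold.

First we check that $\{\,,\}_h$ satisfies (\ref{Lu}) with
$\Lambda=\Lambda_h\circ\mu$. For a real function $f$ put
$D=\sum_a(x_af)x^a\in\kk$, and let $D=D_-+D_0+D_+$ be its triangular
decomposition. With $z=h\ad\mu$, formulas (\ref{mom}) and (\ref{br}) give
$$i\{\mu,f\}_h=(z\coth z)D+z(D_+-D_-).$$
For $\Phi=\exp(2h\mu)$ one has $d\Phi\,\Phi^{-1}=h\,z^{-1}(e^{2z}-1)\,d\mu$.
Hence
$$\{\Phi,f\}_h=b\,\Phi+\Phi\,b^*,\qquad
b=-ih(D_0+2D_-)\in\al+\mathfrak n_- .$$
As $\Phi=\Lambda\Lambda^*$, this means $\{\Lambda,f\}_h\Lambda^{-1}=b$.
Finally, $\langle b,x\rangle=(D,x)=xf$ for $x\in\kk$.

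Next we invert $\omega+\mu^*\sigma$. Let $\pi$ be the linear Poisson bivector
on $\p\cong\kk^*$. The Hamiltonian vector fields of the components of $\mu$
generate the action. So the formula for the inverse of a perturbed matrix
gives
$$\{f,g\}'=\{f,g\}+m\big(R'(\mu)(f\otimes g)\big),\qquad
R'=\pm\,\sigma(1+\pi\sigma)^{-1},$$
the sign depending only on conventions. The function $R':\p\to\Lambda^2\kk$ is
the same for all $X$. To identify it we take $X=T^*G$, where the action is
free and $\mu$ is onto. This example also shows that $1+\pi\sigma$ is
everywhere invertible.

Both brackets satisfy (\ref{Lu}), so $\{\mu,f\}'=\{\mu,f\}_h$ for all $f$.
This means that $(\ad\xi\otimes1)(R'(\xi)-R_h(\xi))=0$. For regular
$\xi\in\al$ the difference therefore lies in $\Lambda^2(i\al)$, whereas
$R_h(\xi)$ involves root vectors only. So $R'(\xi)$ is block diagonal with
respect to the Cartan subalgebra and the sum of the root spaces. The bivector
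$\pi(\xi)$ is zero on the Cartan block. Hence this block of $R'(\xi)$ equals,
up to sign, the pull-back of $\sigma$ to $\al$, which is zero. Thus $R'=R_h$
at the regular points of $\al$, and by continuity on all of $\al$.

The action is Poisson for $\{\,,\}'$, and the Poisson--Lie structure of $G$ is
a coboundary. So $R'$ is the sum of a constant and an equivariant function, as
is $R_h$. An equivariant function vanishes at $0$, because $\Lambda^2\g$ has
no invariants. Since $R'(0)=R_h(0)$, the two constants coincide. So $R'-R_h$
is equivariant and vanishes on $\al$, and therefore vanishes identically. \eop

\section{Concluding notes}

When $X$ is the coadjoint orbit of a weight $\lambda$, the term $1/s$ in
$\varphi$ cancels the Kirillov--Kostant bracket. At the point $\lambda$, the
bivector $i\{\,,\}_h$ then equals
$$-2h\sum_{(\lambda,\alpha)>0}\frac{\theta_\alpha}{1-t^{(\lambda,\alpha)}},
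\qquad t=e^{-2h}=q^{2k}.$$
Here $t$ plays the role of the deformation parameter of \cite{SSV}, and for
$X=S^2$ we have the compact counterpart of the setting of \cite{KL,SSV}.

Three questions remain open. We have obtained the algebras $C(X)_q$, $q<1$,
along a subsequence of $k$, and have not determined how they depend on it. We
have computed only the first order term of the product. Finally, the proofs
use the compactness of $G$. Propositions \ref{alg} and \ref{equi} apply to
weighted Bergman spaces of bounded symmetric domains, but they give covariance
only under the quantized semisimple part of the isotropy group.

\end{document}
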